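\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\th{\theta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\A{\mathcal A}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\one{\mathbf 1}
\def\Bb{\overline B_i}
\def\dist{\operatorname{dist}}
\def\cl{\operatorname{cl}}
\def\TV{\operatorname{TV}}

\begin{document}
\title[The completion of shape space of plane curves]{The completion of shape space of plane curves for a curvature weighted metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper takes up a question from [P.~W. Michor and D. Mumford, \emph{J. Eur. Math. Soc.,} 8 (2006), pp. 1--48]: how large is the metric completion of the shape space of closed immersed plane curves for the almost local metric
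$$G^A_c(h,k)=\int_{S^1}(1+A\ka^2)\langle h,k\rangle\,ds\;?$$
It was known that every Cauchy sequence converges to a rectifiable curve, and that every curve of finite total curvature is such a limit. We prove that neither bound is sharp. All piecewise chord-arc curves are limits, whereas a generic rectifiable curve is at infinite distance from the smooth ones. For a family of Jordan curves which gain length of order $\ep_n$ in the $n$-th step of their construction we find the exact threshold: the curve is in the completion if and only if $\sum\sqrt{\ep_n}<\infty$. We also show that no length is lost along Cauchy sequences, and that the completion is not a space of curves, since an unbounded set of its points lies over each smooth curve. The main tool is a localized form of the Lipschitz estimate for the square root of length.
\end{abstract}

\maketitle

\section*{Contents}
\noindent
1 Introduction\\
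2 Shape space of plane curves and notation\\
3 Variational formulas\\
4 Localizing the length\\
5 Lower bounds for geodesic distance\\
6 Upper bounds for geodesic distance\\
7 The completion of $B_i$\\
\hphantom{7} References

\section{Introduction}

The outlines found in images are seldom smooth. They have corners, spikes, and detail at many scales. A Riemannian metric on smooth shapes extends to some of these rough shapes, namely to those which are limits of Cauchy sequences. To know the scope of a metric one therefore has to know its completion. We study this problem for the oldest of the curvature weighted metrics.

\subsection{Reading suggestions}
The results are collected in section~\ref{completion} and can be read after section~\ref{notation}. The proof that some rectifiable curves are missing from the completion consists of Lemma~\ref{var:F} and sections~\ref{local} and~\ref{lower}. Section~\ref{upper} constructs short paths and does not depend on that proof.

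\subsection{The problem}
Let $B_i$ be the space of closed immersed plane curves modulo reparametrization. The $L^2$-metric gives distance zero between curves in the same component of $B_i$. To repair this, Michor and Mumford \cite{MM} introduced
$$G^A_c(h,k)=\int_{S^1}(1+A\ka^2)\langle h,k\rangle\,ds,\qquad A>0,$$
where $\ka$ is the curvature of $c$. They proved two facts about the completion $\Bb$ in \cite[section~3]{MM}. Every Cauchy sequence converges in the Fr\'echet distance to a rectifiable curve. Conversely, every $1$-BV curve, i.e., every curve whose unit tangent has bounded variation, is obtained in this way. In short,
\begin{equation}\label{sandwich}
B_i^{1\text{-BV}}\subset\Bb\subset B_i^{\rm lip}.
\end{equation}
They raised the question of how large the completion really is and left it open; see also the survey \cite{BBM}. We know of no later improvement of \eqref{sandwich}.

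\subsection{Where this paper comes from}
Bauer, Harms, and Michor \cite{BHM} studied almost local metrics on spaces of hypersurfaces. They regard the completion as the proper shape space, but do not investigate it. Their lower bounds for geodesic distance use the following mechanism \cite[section~8.4]{BHM}, which for curves goes back to \cite[3.3]{MM}. The first variation of volume is an integral against mean curvature. So if the weight dominates the square of the mean curvature, then the square root of the volume is a Lipschitz function. This is the idea on which we build.

For Sobolev metrics more is known. Every rectifiable plane curve is a limit for the metric of order one, by Mennucci, Yezzi, and Sundaramoorthi \cite{MYS}. Bruveris \cite{Bruveris} determined the completion for orders two and higher, and Gelman and Maor \cite{GM} treat open curves. In view of \cite{MYS} one might expect that finite length is the only condition for $G^A$ as well. This turns out to be wrong.

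\subsection{Length in small disks}
The reason can be explained informally. Producing an amount $\ep$ of new length in a small region costs about $\sqrt\ep$. Different regions can be treated at the same time, and then the squares of the costs add up. But the curve has to reach a region before it can grow there. For nested regions the costs themselves should therefore add up.

To prove this we need the Lipschitz estimate for the length inside a small disk. It does not hold as it stands, because straight pieces of the curve can carry length into the disk at almost no cost. We replace arc length by anisotropic integrands whose extremals are straight lines. Such integrands were characterized by Hamel \cite{Hamel}, and Busemann \cite{Busemann} constructed them from measures on the space of lines. They decay away from the disk, so they can be cut off with a small error. An average over many scales, as in the logarithmic cutoff trick, then gives the desired estimate. The summation over nested disks is a packing argument of Carleson type, of the kind familiar from the traveling salesman theorem of Jones \cite{Jones}.

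\subsection{Contributions of this work}
We show that the completion coincides with neither of the two spaces in \eqref{sandwich}, and that it is not a set of curves at all.
\begin{itemize}
\item There are rectifiable Jordan curves at infinite distance from $B_i$. They belong to a family for which we determine exactly which members are in the completion (Theorem~\ref{thm:threshold}).
\item The curves in the completion form a dense but meager subset of the space $W^{1,1}(S^1,\R^2)$ (Theorem~\ref{thm:generic}).
\item Every piecewise chord-arc curve is in the completion. This includes all $1$-BV curves, all $C^1$ immersions, and all boundaries of Lipschitz Jordan domains. Over each of them lies an unbounded subset of $\Bb$, so the second inclusion in \eqref{sandwich} is a map which is neither surjective nor injective (Theorem~\ref{thm:fibers}).
\item Along a Cauchy sequence the lengths converge to the length of the limit curve (Theorem~\ref{thm:length}).
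\end{itemize}
We do not obtain a necessary and sufficient condition that applies to every rectifiable curve, nor a full description of the points lying over a given curve. Hypersurfaces of higher dimension are not treated.

\section{Shape space of plane curves and notation}\label{notation}

\subsection{Curves and paths}
We identify $\R^2$ with $\mathbb C$. The open disk with center $x$ and radius $R$ is $D(x,R)$, and $D_R=D(0,R)$. The letter $C$ stands for constants depending only on $A$, unless we say otherwise.

An immersion $c:S^1\to\R^2$ has arc length $ds$, length $\ell(c)$, unit tangent $T=e^{i\th}$, normal $\nu=iT$, and curvature $\ka=\th_s$. We also write $\nu_\al=ie^{i\al}$. Shape space is
$$B_i=\operatorname{Imm}(S^1,\R^2)/\operatorname{Diff}^+(S^1).$$
Its components $B_i^q$ are labeled by the degree $q\in\Z$. We keep the orientation for convenience; forgetting it does not affect the results.

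A smooth path of immersions has normal velocity $a=\langle c_t,\nu\rangle$. Its speed in shape space is
$$\|a\|=\Big(\int(1+A\ka^2)a^2\,ds\Big)^{1/2},$$
and its length is $\int\|a\|\,dt$. Every path can be reparametrized to be horizontal, i.e., to satisfy $c_t=a\nu$; see \cite[2.5]{MM}. For a horizontal path,
\begin{equation}\label{basic}
\p_t(ds)=-\ka a\,ds,\qquad \th_t=a_s .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int(1+|\ka|)|a|\,ds\le C\sqrt\ell\,\|a\|.
\end{equation}

\subsection{Geodesic distance and the completion}
The infimum of path lengths is denoted by $\dist$. It is infinite between different components. Let $\Bb^q$ be the completion of $B_i^q$, and let $\Bb$ be the disjoint union of these spaces. The Fr\'echet distance of two continuous curves is $\inf_\varphi\|c_0\circ\varphi-c_1\|_\infty$, where $\varphi$ runs through the orientation preserving homeomorphisms.

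A point $\xi\in\Bb$ \emph{lies over} a continuous closed curve $c$ if some sequence in $B_i$ converges to $\xi$ for $\dist$ and to $c$ for the Fr\'echet distance. In that case we say that $c$ \emph{is in the completion}. By \cite[3.5, 3.6]{MM} each $\xi$ lies over a rectifiable curve, which is unique up to Fr\'echet distance zero. Our proofs use only the definition.

\subsection{Lemma (Lipschitz continuity on bounded sets)}\label{lip}
{\em Let $f$ be a function on $B_i$ whose change along every smooth path is at most $\Lambda\int(1+\sqrt\ell)\|a\|\,dt$. If $d=\dist(c_0,c_1)$ is finite, then
$$|f(c_1)-f(c_0)|\le C\Lambda\big(1+\sqrt{\ell(c_0)}+d\big)\,d .$$
Moreover, $\ell$ is bounded on bounded sets. Thus $f$ is Lipschitz on bounded sets and extends continuously to $\Bb$.}

{\em Proof}. By \eqref{basic} we have $|\p_t\ell|\le\sqrt{\ell/A}\,\|a\|$. Hence $\sqrt\ell\le\sqrt{\ell(c_0)}+l/(2\sqrt A)$ along a path of length $l$ starting at $c_0$. Insert this into the hypothesis and let $l$ tend to $d$. \qed

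\section{Variational formulas}\label{variation}

All functions in this section are invariant under reparametrization. We may therefore assume that the path is horizontal.

\subsection{Lemma (variation of an anisotropic length)}\label{var:F}
{\em For a smooth function $F(z,\th)$ on $\R^2\times\R/2\pi\Z$ put
$$\cW F=F+F_{\th\th},\qquad \cH F=\langle\nu,\nabla F\rangle-\langle T,\nabla F_\th\rangle,$$
where $T=e^{i\th}$, $\nu=iT$, and $\nabla$ is the gradient in $z$. Then
$$\p_t\int F(c,\th)\,ds=\int\big(\cH F-\ka\,\cW F\big)\,a\,ds .$$}

{\em Proof}. By \eqref{basic} the derivative is $\int\big(a\langle\nu,\nabla F\rangle+F_\th a_s-F\ka a\big)ds$. Integrate the middle term by parts, using $\p_sF_\th=\langle T,\nabla F_\th\rangle+\ka F_{\th\th}$. \qed

\subsection{Lemma (variation of the curvature centroid)}\label{var:S}
{\em The vector $S(c)=\int c\,\ka\,ds\in\R^2$ satisfies $\p_tS=2\int\ka a\,\nu\,ds$.}

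Up to normalization $S$ is Steiner's curvature centroid.

{\em Proof}. Write $S=\int c\,d\th$. Then
$$\p_tS=\int a\nu\,d\th+\int c\,d(a_s)=\int\ka a\,\nu\,ds-\int T a_s\,ds .$$
Integrate by parts once more and use $T_s=\ka\nu$. \qed

\subsection{Truncated length}\label{trunc}
For a continuous function $u$ on $S^1$ and $\tau>0$ let
$$\TV^\tau(u)=\sup\sum_{j=1}^k\big(|u(x_{j+1})-u(x_j)|-\tau\big).$$
The supremum is over $k\ge0$ and cyclically ordered points $x_1,\dots,x_k,x_{k+1}=x_1$. This is the truncated variation of {\L}ochowski \cite{Loch}. For a rectifiable closed curve put
$$\ell^\tau(c)=\frac12\int_0^\pi\TV^\tau\big(\langle c,\nu_\al\rangle\big)\,d\al .$$
By monotone convergence and the Cauchy--Crofton formula, $\ell^\tau(c)$ increases to $\ell(c)$ as $\tau\to0$. Only sums with $k\le\ell(c)/\tau$ contribute to the supremum. So the supremum is attained, and on curves of bounded length $\ell^\tau$ is Lipschitz for the Fr\'echet distance.

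The next lemma combines Milnor's count of critical points \cite{Milnor} with an estimate in the spirit of the stability of total persistence \cite{CEHM}.

\subsection{Lemma (variation of the truncated length)}\label{var:trunc}
{\em For every $\tau>0$, the change of $\ell^\tau$ along a smooth path is at most $\iint|\ka a|\,ds\,dt$.}

{\em Proof}. Fix $\al$ and let $u=\langle c,\nu_\al\rangle$. The function $t\mapsto\TV^\tau(u)$ is Lipschitz. Consider a time where it is differentiable, and a maximizing family $x_1,\dots,x_k$ at this time.

If $u(x_j)$ were weakly between the values at the two neighbors, then deleting $x_j$ would increase the sum by $\tau$. So the values go strictly up and down in turn. In particular the points are distinct, and by maximality each is a local extremum of $u$. The sum has the form $\sum_j\pm2u(x_j)-k\tau$. At all other times the same expression is a lower bound for $\TV^\tau(u)$, so the two derivatives agree.

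At a critical point of $u$ we have $\th\equiv\al \bmod\pi$ and $|u_t|=|a|$. Thus
$$|\p_t\TV^\tau(u)|\le2\sum_{\th(x)\equiv\al}|a(x)| .$$
Integrate over $t$ and $\al$. By the area formula, $\int_0^\pi\sum_{\th(x)\equiv\al}|a(x)|\,d\al=\int|\ka a|\,ds$. \qed

\section{Localizing the length}\label{local}

In Lemma~\ref{var:F} the term $\ka\,\cW F$ is controlled by the curvature weight, and the term $\cH F$ is not. For an ordinary cutoff function of a small disk, $\cH F$ is large. We construct cutoff functions for which it is as small as we please.

\subsection{Lemma (cutoff at one scale)}\label{one}
{\em For all $R,\de>0$ there are $\la\in(0,R/2)$ and a smooth function $F(z,\th)$ with
$$\one_{D_\la}\le F\le\one_{D_R},\qquad 0\le\cW F\le\one_{D_R},\qquad|\cH F|\le\de\,\one_{D_R}.$$}

{\em Proof}. Fix a smooth even function $m:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and has support in $(-2,2)$. Put $m_\al(z)=m(\langle z,\nu_\al\rangle/\la)$ and
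$$Q(z,\th)=\frac12\int_\th^{\th+\pi}\sin(\al-\th)\,m_\al(z)\,d\al .$$
Then $0\le Q\le1$, and $Q=1$ for $|z|\le\la$. Differentiating and using $m_{\th+\pi}=m_\th$ we get
$$Q_\th=-\frac12\int_\th^{\th+\pi}\cos(\al-\th)\,m_\al\,d\al,\qquad Q_{\th\th}=m_\th-Q .$$
So $\cW Q=m_\th\in[0,1]$. The gradient $\nabla m_\al$ is a multiple of $\nu_\al$, and
$$\langle\nu,\nu_\al\rangle=\cos(\al-\th),\qquad\langle T,\nu_\al\rangle=-\sin(\al-\th).$$
Hence $\langle\nu,\nabla Q\rangle=\langle T,\nabla Q_\th\rangle$, i.e., $\cH Q=0$.

Let $|z|\ge2\la$. The set of $\al\in[\th,\th+\pi]$ with $m_\al(z)\ne0$ has measure at most $2\arcsin(2\la/|z|)\le2\pi\la/|z|$. Therefore $|Q|$ and $|Q_\th|$ are at most $\pi\la/|z|$.

Now let $\la\le R/4$, $\psi(z)=m(2|z|/R)$, and $F=\psi Q$. Then $\cW F=\psi m_\th$ and
$$\cH F=Q\langle\nu,\nabla\psi\rangle-Q_\th\langle T,\nabla\psi\rangle .$$
Since $\nabla\psi$ vanishes unless $R/2<|z|<R$, we obtain $|\cH F|\le8\pi\|m'\|_\infty\la R^{-2}\,\one_{D_R}$. It remains to choose $\la$ small. \qed

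\subsection{Lemma (local Lipschitz estimate for length)}\label{many}
{\em For all $R,\de>0$ there is $r\in(0,R/2)$ with the following property. For each $x\in\R^2$ there is a smooth function $\ell_x$ on $B_i$ such that
\begin{equation}\label{between}
\int_{c\in D(x,r)}ds\;\le\;\ell_x(c)\;\le\int_{c\in D(x,R)}ds,
\end{equation}
and along every smooth path
\begin{equation}\label{loclip}
\boxed{\;|\p_t\ell_x|\le\sqrt{\ell_x}\,\Big(\int_{c\in D(x,R)}\ka^2a^2\,ds\Big)^{1/2}+\de\int_{c\in D(x,R)}(1+|\ka|)|a|\,ds.\;}
\end{equation}}

{\em Proof}. Choose an integer $J\ge1/\de$ and put $\rho_1=R$. For $j=1,\dots,J$ apply Lemma~\ref{one} to $\rho_j$ and $\de$. Call the resulting function $F_j$ and the inner radius $\rho_{j+1}$. Let $r=\rho_{J+1}$ and $F=\frac1J\sum_jF_j$. Then
$$\one_{D_r}\le F\le\one_{D_R},\qquad|\cH F|\le\de\,\one_{D_R}.$$
For $j\ge2$ we have $\cW F_j\le\one_{D_{\rho_j}}\le F_{j-1}$. Consequently
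$$0\le\cW F\le\tfrac1J\big(\one_{D_R}+F_1+\dots+F_{J-1}\big)\le F+\de\,\one_{D_R}.$$
Put $\ell_x(c)=\int F(c-x,\th)\,ds$. Then \eqref{between} holds, and Lemma~\ref{var:F} gives
$$|\p_t\ell_x|\le\int F\,|\ka a|\,ds+\de\int_{c\in D(x,R)}(1+|\ka|)|a|\,ds .$$
Now use the Cauchy--Schwarz inequality and $F^2\le F$. \qed

\section{Lower bounds for geodesic distance}\label{lower}

\subsection{Sawtooth curves}\label{saw}
Let $\ep=(\ep_n)_{n\ge1}$ be a summable sequence in $(0,1]$. We construct simple closed polygons $P_n$, finite sets $X_n\subset P_n$, and radii $R_n$. The closed disks of radius $R_n$ around the points of $X_n$ will be disjoint, and each of them will meet $P_n$ exactly in a diameter.

Let $P_1$ be the unit square, let $X_1=\{x_1\}$ be the midpoint of one side, and let $R_1=1/4$. Given $P_n$, $X_n$, and $R_n$, put
$$N_n=\#X_n,\qquad M_n=\ep_n/N_n,\qquad\de_n=2^{-n}\sqrt{\ep_n}.$$
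Apply Lemma~\ref{many} to $R_n$ and $\de_n$. This gives a radius $r_n$ and functions $\ell_x$ for $x\in X_n$. Choose an integer $k_n\ge2$ so large that $h_n=M_n/k_n\le r_n/2$, and put
$$s_n=h_n/k_n=M_n/k_n^2 .$$

For $x\in X_n$ use Euclidean coordinates in which $x=0$ and the diameter lies on the real axis. Divide the segment $[0,h_n]$ into $k_n$ pieces of length $s_n$. Replace each piece by the legs of the isosceles triangle of height $h_n$ above it. Doing this for all $x\in X_n$ yields the simple polygon $P_{n+1}$. Its length exceeds that of $P_n$ by an amount between $\ep_n$ and $2\ep_n$.

On the left leg of each triangle mark the $k_n$ points at heights $(j+\frac12)s_n$, where $0\le j<k_n$. The $k_n^2$ marked points are the \emph{children} of $x$. Their mutual distances are at least $s_n$. So the disks $D(y,s_n/2)$ around the children $y$ are disjoint, and they lie in $D(x,2h_n)\subset D(x,r_n)$. Let $X_{n+1}$ be the set of all children. Choose $R_{n+1}\le s_n/4$ so small that the closed disks of this radius around $X_{n+1}$ meet $P_{n+1}$ in diameters. This completes the step.

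Parametrize $P_{n+1}$ like $P_n$ off the replaced segments, and with constant speed on each sawtooth. Since $\|P_{n+1}-P_n\|_\infty\le2r_n$, the polygons converge uniformly to a closed curve $c_\ep$ of length at most $4+2\sum\ep_n$. It contains all the sets $X_n$.

The curve $c_\ep$ is injective. Indeed, let $I_x$ be the parameter interval of the diameter at $x\in X_n$. Then $c_\ep$ maps $I_x$ into the closed disk around $x$, and it agrees with $P_n$ off these intervals. So two distinct parameters with the same image would lie in a common interval $I_x$, $x\in X_n$, for every $n$. This is impossible, since the intervals shrink at least by half in each step. Thus $c_\ep$ is a rectifiable Jordan curve.

\subsection{Lemma (a Lipschitz measure of depth)}\label{depth}
{\em There are functions $V_N$ on $B_i$, $N\ge1$, with the following properties.
\begin{enumerate}
\item $V_N(c)=0$ if $c$ does not meet $D(x_1,R_1)$.
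\item $V_N(c)=\sum_{n\le N}\sqrt{\ep_n}$ if $c$ meets $D(y,R_{N+1})$ for every $y\in X_{N+1}$.
\item $|\p_tV_N|\le C(1+\sqrt\ell)\|a\|$ along every smooth path, with $C$ independent of~$N$.
\end{enumerate}}

{\em Proof}. For $x\in X_n$ write $D_x=D(x,R_n)$ and $z_x=\ell_x/M_n$. The disk of a child lies in the disk of its parent. Fix a smooth function $g$ with $g=0$ on $(-\infty,0]$, $g=1$ on $[1/4,\infty)$, and $|g'|\le5$. Define
$$\boxed{\;V_N=\sum_{n\le N}\frac{\sqrt{\ep_n}}{N_n}\sum_{x\in X_n}g(z_x).\;}$$
Property (1) follows from \eqref{between}.

Suppose that $c$ meets the disks of $j\ge2$ children of $x\in X_n$. For each of these children $y$, the closed curve $c$ comes within $s_n/4$ of $y$ and also leaves $D(y,s_n/2)$. So it has length at least $s_n/2$ in $D(y,s_n/2)$. By \eqref{between},
\begin{equation}\label{count}
z_x\ge\frac{j\,s_n}{2M_n}=\frac j{2k_n^2}.
\end{equation}
Under the hypothesis of (2) we have $j=k_n^2$ for all $x\in X_n$ with $n\le N$. Then $z_x\ge1/2$, which proves (2).

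For (3) fix a time. Call $x\in X_n$, $n\le N$, \emph{active} if $0<z_x<1/4$. Only active points contribute to $\p_tV_N$. Put
$$\mu(x)=1/N_n,\qquad e_x=\Big(\int_{c\in D_x}\ka^2a^2\,ds\Big)^{1/2}.$$
For active $x$ we have $\ell_x\le M_n=\ep_n\mu(x)$. Using \eqref{loclip} and $N_nM_n=\ep_n$ we get
\begin{align*}
|\p_tV_N|&\le\sum_{n\le N}\frac5{\sqrt{\ep_n}}\sum_{\substack{x\in X_n\\ \text{active}}}|\p_t\ell_x|\\
&\le5\sum_{x\text{ active}}\sqrt{\mu(x)}\,e_x+5\sum_{n\le N}2^{-n}\sum_{x\in X_n}\int_{c\in D_x}(1+|\ka|)|a|\,ds .
\end{align*}
The disks of one generation are disjoint. So the last term is at most $C\sqrt\ell\,\|a\|$ by \eqref{CS}.

To bound the first term, let $G_j$ be the set of active points which have exactly $j$ active proper ancestors. No point of $G_j$ descends from another one, so their disks are disjoint. The weight $\mu$ of a point is the sum of the weights of its children. Hence a set of points in the subtree with root $y$, none descending from another, has total weight at most $\mu(y)$. In particular $\mu(G_0)\le1$.

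Each point of $G_{j+1}$ lies in the subtree of a child $y$ of some $x\in G_j$. Since that point is active, $c$ meets its disk by \eqref{between}, and hence $c$ meets $D_y$. But $z_x<1/4$, so by \eqref{count} and $k_n\ge2$ the curve meets the disks of at most half of the children of $x$. Therefore $\mu(G_{j+1})\le\frac12\mu(G_j)$, and so $\mu(G_j)\le2^{-j}$. The Cauchy--Schwarz inequality in each $G_j$ now gives
$$\sum_{x\text{ active}}\sqrt{\mu(x)}\,e_x\le\sum_{j\ge0}2^{-j/2}\Big(\int\ka^2a^2\,ds\Big)^{1/2}\le C\|a\|.\qquad\qed$$

\subsection{Theorem (curves at infinite distance)}\label{infinite}
{\em Suppose that $\sum\sqrt{\ep_n}=\infty$. Let $c$ be a continuous closed curve whose image contains $\bigcup_nX_n$, and let $c_j\in B_i$ converge to $c$ in the Fr\'echet distance. Then $\dist(c_*,c_j)\to\infty$ for every $c_*\in B_i$.}

{\em Proof}. A translation moves $c_*$ by a finite distance, so we may assume that $c_*$ does not meet $D(x_1,R_1)$. Fix $N$. For large $j$ the curve $c_j$ meets $D(y,R_{N+1})$ for all $y\in X_{N+1}$. With $d_j=\dist(c_*,c_j)$, Lemmas~\ref{depth} and~\ref{lip} give
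$$\sum_{n\le N}\sqrt{\ep_n}=V_N(c_j)-V_N(c_*)\le C\big(1+\sqrt{\ell(c_*)}+d_j\big)\,d_j .$$
Since $N$ is arbitrary, $d_j\to\infty$. \qed

\section{Upper bounds for geodesic distance}\label{upper}

We now construct Cauchy sequences. A corner which stays in place costs nothing, so the arcs between such corners can be moved independently.

\subsection{Pinned arcs}
Let $\A(p,p')$ be the set of smooth immersed arcs from $p$ to $p'$ which are straight near both ends, taken modulo reparametrization. Each arc is equipped with a continuous real angle function $\th$ satisfying $T=e^{i\th}$.

A path in $\A(p,p')$ is a smooth family of such arcs. We require that $\th$ varies continuously and that the arcs are straight on fixed neighborhoods of the ends of the parameter interval. Path length and $\dist$ are defined as before. As usual, $\dist^2$ is also the infimum of the energy $\int_0^1\|a\|^2dt$.

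Let $\overline\A(p,p')$ be the completion, in which points at distance zero are identified and infinite distances are allowed. Its points may lie over continuous arcs, in the same sense as for closed curves. By a diagonal argument, if $\xi_n$ lies over $\si_n$, if $\xi_n\to\xi$, and if $\si_n\to\si$ in the Fr\'echet distance, then $\xi$ lies over $\si$. The same holds in $\Bb$.

\subsection{Rounding a corner}\label{round}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[\frac12,\infty)$. For $\al,\be\in\R$ and $\de>0$ consider the double spiral
$$\Gamma(u)=u\,e^{i\varphi(u)},\qquad\varphi(u)=\al+(\be-\al)\chi(u/\de),\qquad|u|\le\de .$$
Since $\Gamma'=e^{i\varphi}(1+iu\varphi')$, this is an immersion. Its angle function $\varphi+\arctan(u\varphi')$ equals $\al$ for $u\le-\de/2$ and $\be$ for $u\ge\de/2$. With $\omega=|\be-\al|$, differentiation gives
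\begin{equation}\label{spiral}
1\le|\Gamma'|\le C,\quad|\ka|\le C\omega/\de,\quad|\p_\de\Gamma|\le C\omega,\quad|\p_\al\Gamma|+|\p_\be\Gamma|\le\de .
\end{equation}
Here, and in \eqref{sharpen}, the constant also depends on an upper bound for $\omega$.

Let $\ga_1\in\A(p,p')$ end with angle $\al$, and let $\ga_2\in\A(p',p'')$ start with angle $\be$. For small $\de$, replace the two straight pieces of length $\de$ at $p'$ by $p'+\Gamma$. This defines $\ga_1*_\de\ga_2\in\A(p,p'')$. By \eqref{spiral} the path $\de\mapsto\ga_1*_\de\ga_2$ has speed at most $C\omega(1+\omega/\de)\sqrt\de$. Hence it has a limit $\ga_1*\ga_2\in\overline\A(p,p'')$ as $\de\to0$, and
\begin{equation}\label{sharpen}
\dist(\ga_1*_\de\ga_2,\ga_1*\ga_2)\le C\big(\omega^2\de^{1/2}+\omega\,\de^{3/2}\big).
\end{equation}

In the same way we close up an arc $\ga\in\A(p,p)$. For $q\in\Z$ round the corner at $p$, taking for $\al$ the final angle of $\ga$ and for $\be$ its initial angle plus $2\pi q$. The resulting closed curves have degree $q$. They converge to a point $\cl_q(\ga)\in\Bb^q$ as $\de\to0$.

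\subsection{Lemma (gluing)}\label{glue}
{\em The maps $*$ and $\cl_q$ extend to the completions. The map $\cl_q$ is $1$-Lipschitz, and
$$\dist(\xi_1*\xi_2,\tilde\xi_1*\tilde\xi_2)^2\le\dist(\xi_1,\tilde\xi_1)^2+\dist(\xi_2,\tilde\xi_2)^2 .$$
If $\xi_1$ and $\xi_2$ lie over $\si_1$ and $\si_2$, then $\xi_1*\xi_2$ lies over their concatenation. If $\xi$ lies over a loop, then so does $\cl_q(\xi)$.}

{\em Proof}. Take two paths $\ga_1(t)$ and $\ga_2(t)$, $t\in[0,1]$. For small $\de$ the path $\ga_1(t)*_\de\ga_2(t)$ is defined. By \eqref{spiral} its rounded part has length $O(\de)$, curvature $O(1/\de)$, and velocity $O(\de)$, with constants depending on the two paths. So its energy is at most the sum of the two energies plus $O(\de)$. Let $\de\to0$ and take the infimum over the paths. This proves the inequality for smooth arcs, and hence the extension. The same argument applies to $\cl_q$. The last two statements hold because rounding moves points by at most $2\de$. \qed

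We do not need associativity of $*$, since every product will carry a fixed bracketing. By induction, if the factors of a product are moved by distances $d_1,\dots,d_k$, then the product moves by at most $(\sum d_j^2)^{1/2}$.

A segment $E$ with a choice of its angle is a pinned arc. If it is split into two segments $E_1,E_2$ with the same angle, then $E=E_1*E_2$.

\subsection{Lemma (raising a roof)}\label{roof}
{\em Let the segment $E$, with angle $\th$, be the base of an isosceles triangle with legs $E_1,E_2$ of length $L$ and with base angle $\phi\in[0,\pi/2)$. Give the legs the angles $\th\pm\phi$ and $\th\mp\phi$, according to the side on which the apex lies. Then
$$\dist(E,E_1*E_2)\le C\big(\phi^2L^{1/2}+\phi L^{3/2}\big).$$}

{\em Proof}. We may assume that $E=[-b,b]$ and that the apex is $ih$ with $h>0$. For $0\le\eta\le h$ let $L_\eta=(b^2+\eta^2)^{1/2}$ and $\phi_\eta=\arctan(\eta/b)$. The arcs
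$$\ga_\eta(u)=i\eta+L_\eta\,u\,e^{i\phi_\eta(1-2\chi(u))},\qquad|u|\le1,$$
form a path from $E$ to $E_1*_LE_2$. We have $|\p_\eta\ga_\eta|\le3$. By \eqref{spiral} the arc $\ga_\eta$ has length at most $CL_\eta$ and curvature at most $C\phi/L_\eta$. Since $\eta L/h\le L_\eta\le L$ and $h\le\phi L$, the path has length at most
$$C\int_0^h\big(L_\eta^{1/2}+\phi L_\eta^{-1/2}\big)\,d\eta\le C\big(\phi L^{3/2}+2\phi^2L^{1/2}\big).$$
Now apply \eqref{sharpen} with $\de=L$ and $\omega=2\phi\le\pi$. \qed

\subsection{Lemma (chord-arc arcs)}\label{chordarc}
{\em Let $\si$ be an arc of length at most $1$, parametrized by arc length. Suppose that it is chord-arc, i.e., $|u-v|\le K|\si(u)-\si(v)|$ for some $K$ and all $u,v$. Then some point of the completed space of pinned arcs lies over $\si$.}

{\em Proof}. Let $I$ be a subinterval whose chord has length $2b$. By the intermediate value theorem we can divide $I$ into two intervals $I_1,I_2$ whose chords have the same length $L$. The three chords form an isosceles triangle with base angle $\phi$, where $b=L\cos\phi$, and
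\begin{equation}\label{sizes}
|I_1|,\,|I_2|\ge L\ge b\ge\frac{|I|}{2K}.
\end{equation}
Start with the whole interval $I_0$ and repeat the division. By \eqref{sizes} the mesh of the $n$-th generation tends to zero.

Let $\xi_0(I)$ be the chord of $I$. Its angle is chosen freely for $I_0$, and as in Lemma~\ref{roof} for the other intervals. Define $\xi_{n+1}(I)=\xi_n(I_1)*\xi_n(I_2)$. Then $\xi_n(I_0)$ lies over the inscribed polygon $\si_n$ of generation $n$.

Put $e(I)=|I|-2b+|I|^2$, so that $0<e(I)\le2|I|\le4KL$. Since $1-\cos\phi\ge\phi^2/3$,
$$\Delta:=e(I)-e(I_1)-e(I_2)=2(L-b)+2|I_1||I_2|\ge\tfrac23L\phi^2+2L^2 .$$
So Lemma~\ref{roof} gives, with $C_K$ depending only on $A$ and $K$,
$$\dist\big(\xi_0(I),\xi_1(I)\big)\le\frac{C\Delta}{\sqrt L}\le\frac{C_K\,\Delta}{2\sqrt{e(I)}}\le C_K\Big(\sqrt{e(I)}-\sqrt{e(I_1)+e(I_2)}\Big).$$
We claim that
\begin{equation}\label{bellman}
\dist\big(\xi_0(I),\xi_n(I)\big)\le C_K\sqrt{e(I)}\qquad\text{for all $n$ and $I$.}
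\end{equation}
This is trivial for $n=0$. If it holds for $n$, then Lemma~\ref{glue} gives
$$\dist\big(\xi_1(I),\xi_{n+1}(I)\big)\le C_K\sqrt{e(I_1)+e(I_2)} .$$
Adding the previous estimate proves \eqref{bellman} for $n+1$.

Finally, $\xi_{n+j}(I_0)$ is a product of the $\xi_j(I)$ over the intervals $I$ of generation $n$. By Lemma~\ref{glue} and \eqref{bellman},
$$\dist\big(\xi_n(I_0),\xi_{n+j}(I_0)\big)^2\le C_K^2\sum_Ie(I)=C_K^2\Big(\ell(\si)-\ell(\si_n)+\sum_I|I|^2\Big).$$
The right side tends to zero with the mesh. So $\xi_n(I_0)$ converges, and its limit lies over $\si$. \qed

\section{The completion of $B_i$}\label{completion}

\subsection{Theorem (the threshold for sawtooth curves)}\label{thm:threshold}
{\em Let $\ep$ be a summable sequence in $(0,1]$, and let $c_\ep$ be the rectifiable Jordan curve of section~\ref{saw}. Then
$$\boxed{\;c_\ep\text{ is in the completion}\iff\sum_n\sqrt{\ep_n}<\infty.\;}$$
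In particular, not every rectifiable curve is in the completion; take $\ep_n=n^{-2}$.}

{\em Proof}. If the series diverges, then no Cauchy sequence converges to $c_\ep$, by Theorem~\ref{infinite}.

Suppose that it converges. Choose angles for the sides of $P_1$, form their product, and apply $\cl_q$. This gives a point $\xi_1\in\Bb^q$ over $P_1$. Assume that $\xi_n$ is $\cl_q$ of a product of segments which make up $P_n$. Split these segments at the base points of the new triangles; this does not change $\xi_n$. Then replace each of the $N_nk_n$ bases by the product of its two legs. The result is a point $\xi_{n+1}$ over $P_{n+1}$. The legs have length at most $2h_n\le1$. By Lemmas~\ref{glue} and~\ref{roof},
$$\dist(\xi_n,\xi_{n+1})^2\le C\,N_nk_nh_n=C\ep_n .$$
So $\xi_n$ converges, and its limit lies over $c_\ep$. \qed

\subsection{Piecewise chord-arc curves}
A nonconstant closed curve is \emph{piecewise chord-arc} if it is a concatenation of finitely many chord-arc arcs. Every Lipschitz graph is chord-arc. The unit tangent of a $1$-BV curve has one-sided limits everywhere. By compactness such a curve consists of finitely many Lipschitz graphs, and the same is true of $C^1$ immersions and of boundaries of Lipschitz Jordan domains. The last two classes contain curves of infinite total curvature.

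\subsection{Theorem (the points over a piecewise chord-arc curve)}\label{thm:fibers}
{\em Every piecewise chord-arc curve $c$ is in the completion. For each $q\in\Z$, the points of $\Bb^q$ which lie over $c$ form an unbounded set.}

{\em Proof}. Cut $c$ into chord-arc pieces of length at most $1$. Choose two distinct points $p,p'$ among the images of the cuts. By Lemmas~\ref{chordarc} and~\ref{glue} there are $\xi_1\in\overline\A(p,p')$ and $\xi_2\in\overline\A(p',p)$ over the two corresponding parts of $c$.

Adding $2\pi j$ to the angle function, with $j\in\Z$, is an isometry of $\A(p,p')$. We denote it by $\xi\mapsto\xi^j$. All the points
$$\zeta_j=\cl_q(\xi_1^j*\xi_2)\in\Bb^q$$
lie over $c$.

By Lemma~\ref{var:S}, \eqref{CS}, and Lemma~\ref{lip}, the function $S$ extends continuously to $\Bb^q$ and is bounded on bounded sets. We claim that
\begin{equation}\label{steiner}
S(\zeta_j)=S(\zeta_0)+2\pi j\,(p-p').
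\end{equation}
By continuity it suffices to check this when $\xi_1$ and $\xi_2$ are smooth arcs. By \eqref{spiral} a rounded corner at a point $z$ has bounded total absolute curvature as $\de\to0$. It therefore contributes $(\be-\al)z+O(\de)$ to $S$. Replacing $\xi_1$ by $\xi_1^j$ raises $\be-\al$ by $2\pi j$ at $p$, lowers it by $2\pi j$ at $p'$, and changes nothing else. This proves \eqref{steiner}. Hence the set of the $\zeta_j$ is unbounded. \qed

Geometrically, $\zeta_j$ differs from $\zeta_0$ by $|j|$ infinitely small loops at $p$ and as many loops of the opposite sense at $p'$. The metric remembers where these loops are.

\subsection{Theorem (generic curves are not in the completion)}\label{thm:generic}
{\em The curves which are in the completion form a dense and meager subset of the Banach space $W^{1,1}(S^1,\R^2)$.}

{\em Proof}. Density holds because polygons are piecewise chord-arc.

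Fix a curve $c^q\in B_i^q$ for each $q$. For $\rho\in\mathbb N$ let $Z_{q,\rho}$ be the set of $c\in W^{1,1}$ which are Fr\'echet limits of curves within geodesic distance $\rho$ of $c^q$. These countably many sets are closed in $W^{1,1}$, and they contain every curve that is in the completion. We show that they have no interior points.

Let $\ep_n=n^{-2}$. A map $z\mapsto\la z+w$ with $\la>0$ changes $\|a\|^2$ by a factor between $\la$ and $\la^3$. So by Theorem~\ref{infinite} no curve in $Z_{q,\rho}$ contains a scaled and translated copy of $c_\ep$. But any $c\in W^{1,1}$ can be approximated by curves which are constant on a short interval. On that interval we can run once through an arbitrarily small copy of $c_\ep$. This changes the $W^{1,1}$-norm arbitrarily little and gives a curve outside $Z_{q,\rho}$. \qed

\subsection{Theorem (no length is lost)}\label{thm:length}
{\em If a Cauchy sequence $c_j\in B_i$ converges to $c$ in the Fr\'echet distance, then $\ell(c_j)\to\ell(c)$.}

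{\em Proof}. The lengths are bounded, and $\ell(c)\le\liminf\ell(c_j)$ by lower semicontinuity. By \eqref{basic}, \eqref{CS}, and Lemmas~\ref{var:trunc} and~\ref{lip}, the functions $\ell-\ell^\tau$ are Lipschitz on bounded sets, uniformly in $\tau$.

Let $\eta>0$. Choose $j_0$ such that, for all $\tau$ and all $j\ge j_0$, the values of $\ell-\ell^\tau$ at $c_j$ and $c_{j_0}$ differ by at most $\eta$. Then choose $\tau$ such that $\ell(c_{j_0})-\ell^\tau(c_{j_0})\le\eta$. By section~\ref{trunc},
$$\limsup_j\ell(c_j)\le\lim_j\ell^\tau(c_j)+2\eta=\ell^\tau(c)+2\eta\le\ell(c)+2\eta.\qquad\qed$$

\subsection{Other almost local metrics}
Theorems~\ref{infinite} and~\ref{thm:length} remain valid for every metric which dominates a multiple of $G^A$ on each of its bounded sets. Among the weights of \cite{BHM} this covers $1+A\ka^{2k}$ for all integers $k\ge1$. It also covers the scale invariant weight $\ell^{-3}+A\ka^2/\ell$, for which $\log\ell$ is Lipschitz. For none of these metrics does the completion reach all nonconstant rectifiable curves.

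\begin{thebibliography}{10}

\bibitem{BBM}
M.~Bauer, M.~Bruveris, and P.~W. Michor.
\newblock Overview of the geometries of shape spaces and diffeomorphism groups.
\newblock {\em J. Math. Imaging Vision}, 50:60--97, 2014.

\bibitem{BHM}
M.~Bauer, P.~Harms, and P.~W. Michor.
\newblock Almost local metrics on shape space of hypersurfaces in $n$-space.
\newblock {\em SIAM J. Imaging Sci.}, 5:244--310, 2012.

\bibitem{Bruveris}
M.~Bruveris.
\newblock Completeness properties of Sobolev metrics on the space of curves.
\newblock {\em J. Geom. Mech.}, 7:125--150, 2015.

\bibitem{Busemann}
H.~Busemann.
\newblock Problem IV: Desarguesian spaces.
\newblock In {\em Mathematical developments arising from Hilbert problems}, Proc. Sympos. Pure Math. 28, pages 131--141. Amer. Math. Soc., 1976.

\bibitem{CEHM}
D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and Y.~Mileyko.
\newblock Lipschitz functions have $L_p$-stable persistence.
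\newblock {\em Found. Comput. Math.}, 10:127--139, 2010.

\bibitem{GM}
R.~Gelman and C.~Maor.
\newblock On the metric completion of immersed open curves.
\newblock arXiv:2609.17719, 2026.

\bibitem{Hamel}
G.~Hamel.
\newblock \"Uber die Geometrieen, in denen die Geraden die K\"urzesten sind.
\newblock {\em Math. Ann.}, 57:231--264, 1903.

\bibitem{Jones}
P.~W. Jones.
\newblock Rectifiable sets and the traveling salesman problem.
\newblock {\em Invent. Math.}, 102:1--15, 1990.

\bibitem{Loch}
R.~M. {\L}ochowski.
\newblock Truncated variation, upward truncated variation and downward truncated variation of Brownian motion with drift---their characteristics and applications.
\newblock {\em Stochastic Process. Appl.}, 121:378--393, 2011.

\bibitem{MYS}
A.~C.~G. Mennucci, A.~Yezzi, and G.~Sundaramoorthi.
\newblock Properties of Sobolev-type metrics in the space of curves.
\newblock {\em Interfaces Free Bound.}, 10:423--445, 2008.

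\bibitem{MM}
P.~W. Michor and D.~Mumford.
\newblock Riemannian geometries on spaces of plane curves.
\newblock {\em J. Eur. Math. Soc.}, 8:1--48, 2006.

\bibitem{Milnor}
J.~W. Milnor.
\newblock On the total curvature of knots.
\newblock {\em Ann. of Math.}, 52:248--257, 1950.

\end{thebibliography}
\end{document}
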